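\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[left=2.5cm,right=2.5cm,top=2cm,bottom=2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\ii}{\mathrm i}
\newcommand{\di}{\mathrm d}
\newcommand{\vare}{\varepsilon}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
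\newcommand{\cZ}{\mathcal Z}
\newcommand{\tN}{\mathtt N}
\newcommand{\tR}{\mathtt R}
\newcommand{\Hres}{H_3^{\mathrm{res}}}
\newcommand{\Hnr}{H_3^{\mathrm{nr}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\div}{\operatorname{div}}

\title{\Large\scshape A radial modified energy and the quadratic lifespan\\
of 3D gravity-capillary water waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Feola, Montalto and Murgante proved that, for almost every surface tension, doubly periodic
gravity-capillary waves of size $\vare$ in a fixed Sobolev space exist for a time of order
$\vare^{-2}$, with control of their higher Sobolev norms. We give a short, self-contained proof
of this theorem.

\noindent
The main observation is that the radii $|\xi|$ crossed by quasi-resonant three-wave interactions
fill at most half of each unit interval. The Sobolev weight can therefore be replaced by an
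equivalent radial Lipschitz weight that is constant across these interactions. From it we build
a modified energy directly in Zakharov's variables, using only upper bounds on the Taylor
coefficients of the Hamiltonian. The proof needs no symbolic calculus, no nonlinear change of
unknown and no prior local existence theory.
\end{abstract}

{\footnotesize\noindent{\sc keywords}: water waves, capillarity, long-time existence,
small divisors, modified energies.}

\tableofcontents

\section{Introduction}

A small periodic water wave does not decay, so its lifespan depends on how fast the nonlinearity
can move energy to high frequencies. This paper is about that question for an ideal irrotational
fluid filling the region $\{(x,y)\in\T^2\times\R: y<\eta(t,x)\}$, where $\T^2=(\R/2\pi\Z)^2$.
Let $\psi$ be the trace on the free surface of the velocity potential $\Phi$, a harmonic function
with $\partial_y\Phi\to0$ as $y\to-\infty$. With gravity $g>0$ and surface tension $\kappa>0$,
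the motion is governed by the Zakharov--Craig--Sulem system \cite{Z,CS}
\begin{equation}\label{WW}
\left\{
\begin{aligned}
\partial_t\eta&=G(\eta)\psi\,,\\
\partial_t\psi&=-g\eta-\frac12|\nabla\psi|^2
+\frac{(\nabla\eta\cdot\nabla\psi+G(\eta)\psi)^2}{2(1+|\nabla\eta|^2)}
+\kappa\div\Big(\frac{\nabla\eta}{\sqrt{1+|\nabla\eta|^2}}\Big)\,,
\end{aligned}\right.
\end{equation}
where $G(\eta)\psi:=(\partial_y\Phi-\nabla\eta\cdot\nabla_x\Phi)|_{y=\eta}$ is the
Dirichlet--Neumann operator. The system has the Hamiltonian form
$\partial_t\eta=\nabla_\psi H$, $\partial_t\psi=-\nabla_\eta H$, with
\[
H:=\cK+\int_{\T^2}\Big(\frac g2\eta^2+\kappa\big(\sqrt{1+|\nabla\eta|^2}-1\big)\Big)\di x\,,
\qquad \cK:=\frac12\int_{\T^2}\psi\,G(\eta)\psi\,\di x\,.
\]
This amounts to the classical formulas for the $L^2$-gradient of the kinetic energy
(see \cite{Z,La}),
\begin{equation}\label{gradK}
\nabla_\psi\cK=G(\eta)\psi\,,\qquad
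\nabla_\eta\cK=\frac12|\nabla\psi|^2
-\frac{(\nabla\eta\cdot\nabla\psi+G(\eta)\psi)^2}{2(1+|\nabla\eta|^2)}\,.
\end{equation}
The average of $\eta$ is conserved and is set to zero, and $\psi$ is taken modulo constants.
The phase space is thus
\[
\cX^s:=H_0^{s+1/4}(\T^2;\R)\times\dot H^{s-1/4}(\T^2;\R)\,.
\]
Our purpose is to give a simple proof of the following result, which is Theorem 1.1 of \cite{FMM}.

\begin{theorem}[Feola--Montalto--Murgante]\label{thm:main}
Fix $g>0$. There exist $s_0>0$ and a Lebesgue null set $\mathscr N\subset(0,\infty)$ with the
following property. Given $\kappa\in(0,\infty)\setminus\mathscr N$ and a real number $s\ge s_0$,
one can find $\epsilon_0,\mathtt c,C>0$ such that every datum
\[
(\eta_0,\psi_0)\in\cX^s\,,\qquad \|(\eta_0,\psi_0)\|_{\cX^{s_0}}\le\vare\,,
\qquad 0<\vare\le\epsilon_0\,,
\]
generates a unique classical solution $(\eta,\psi)\in C^0([0,T_\vare];\cX^s)$ of \eqref{WW},
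with $T_\vare=\mathtt c\,\vare^{-2}$. For $0\le t\le T_\vare$ it satisfies
\[
\|(\eta,\psi)(t)\|_{\cX^{s_0}}\le C\vare\,,\qquad
\|(\eta,\psi)(t)\|_{\cX^{s}}\le C\|(\eta_0,\psi_0)\|_{\cX^{s}}\,.
\]
\end{theorem}

Let us compare the two proofs. In \cite{FMM} the Dirichlet--Neumann operator is paralinearized
to arbitrary order. The system is then written in Alinhac's good unknown, symmetrized,
block-diagonalized and conjugated by five further flows. The energy estimate for the resulting
equation relies on a partition of $\Z^2$ into resonant blocks. None of these steps appears here.
The only fact about water waves that we take for granted is the Hamiltonian formulation above.
Even local existence and uniqueness come out of the argument. It gives $s_0=404$, which we have
not tried to lower, and a constant $\mathtt c$ independent of $s$.

\smallskip\noindent
{\sc Long-time results for periodic water waves.}
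For a one-dimensional interface, the quadratic lifespan holds for every surface tension
\cite{BFF}, and almost global existence holds for almost every one \cite{BD,BMM}. For a
two-dimensional interface, small localized waves on $\R^2$ are global \cite{DIPP}. On $\T^2$ the
three-wave divisors are bounded below only by a negative power of the \emph{largest} frequency.
Ionescu and Pusateri \cite{IP} nevertheless reached the time $\vare^{-5/3+}$, and this was
improved to $\vare^{-2}$ in \cite{FMM}. For Schr\"odinger and Klein--Gordon equations with
derivatives in the nonlinearity, see \cite{FM,FGI}.

\smallskip\noindent
{\sc Ideas taken from earlier work.}
The smallness of the cubic coefficients near resonances, see \eqref{H3}, is a Hamiltonian form
of the depletion phenomenon of \cite{DIPP,IP}. The frequency threshold $\vare^{-1}$ and the use
of a normal form generator of order $1/2$ come from \cite{FMM}. So does the aim of making the
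Sobolev weight constant along quasi-resonant interactions; there it is achieved by block
decompositions, in the line of \cite{Bo,BLM,FM}. Correcting the energy instead of the unknown is
the method of \cite{CKSTT,HITW}, and measuring losses by the third largest frequency goes back
to \cite{DS}. Defining Sobolev energies through powers of the quasilinear operator is also
standard: see \cite{ABZ} for powers of its symbol, and \cite{SZ} for an abstract theory on the
domains of integer powers. The new ingredient, to our knowledge, is the radial weight of
Section~\ref{sec:weight}, which makes the paradifferential reductions unnecessary.

\medskip\noindent
{\bfseries Notations.}
Replacing $(\eta,\psi)(t)$ by $(\eta,g^{-1/2}\psi)(g^{-1/2}t)$ changes $(g,\kappa)$ into
$(1,\kappa/g)$, so we assume $g=1$. The measure on $\T^2$ is normalized to have mass one.
Constants implicit in $\lesssim$, $\sim$ and $O(\cdot)$ may depend on $\kappa$ and on the Sobolev
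indices. They never depend on $\vare$, on the frequencies, or on the Galerkin parameter $\tN$
introduced below. In expressions such as $C^n$, the constant $C$ depends only on $\kappa$.

\subsection{Ideas of the proof and plan of the paper}

Say that a polynomial in the Fourier coefficients has order $m$ if its coefficients grow at most
like the $m$-th power of the largest frequency, up to a fixed power of the third largest
(Section~\ref{sec:setting}). The quartic and higher terms of $H$ have order $3/2$. The cubic term
has order $1$, and order $1/2$ where the three-wave divisor $\Omega$ is bounded
(Section~\ref{sec:background}). We need nothing else about the nonlinearity.

In Section~\ref{sec:quasi} we take a power of a matrix to obtain an energy $E\sim\|z\|_s^2$.
Up to admissible errors, its time derivative is a cubic polynomial of order $2s-1/2$, and of
order $2s-1$ where $\Omega$ is bounded. A cubic term of order $2s-1$ is harmless at frequencies
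above $\vare^{-1}$. A cubic correction removes the terms whose divisor is controlled by the
smallest frequency. This leaves the quasi-resonant interactions
\[
\Lambda(|\xi+k|)-\Lambda(|\xi|)\approx\Lambda(|k|)\,,\qquad |k|\ll|\xi|\le\vare^{-1}\,,
\]
where $\Lambda$ is the dispersion relation.

For fixed $k$, such a vector $\xi$ is almost orthogonal to $k$, and it lies on one of the lines
$\det(\xi,k)=j$, $j\in\Z$. On each line, all quasi-resonant points have almost the same modulus.
Consequently the intervals $[\,|\xi|,|\xi+k|\,]$ cover only a small part of the half-line, even
after taking the union over $k$. In Section~\ref{sec:weight} we choose a weight
$w(r)\sim r^{2s}$ which, below $\vare^{-1}$, grows only outside these intervals.

Changing the weight creates new terms in the energy identity, and Section~\ref{sec:energy}
removes them by one cubic and one quartic correction. Here it matters that $w$ is radial and
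Lipschitz, hence a Lipschitz function of $\Lambda$. Because of this, the quartic terms lose no
derivative where the four-wave divisor is at most $1$, and we never divide by a small four-wave
divisor.

\section{Functional Setting}\label{sec:setting}

We use indices $a=(\xi,\sigma)\in(\Z^2\setminus\{0\})\times\{\pm1\}$, and write $|a|:=|\xi|$,
$\sigma_a:=\sigma$ and $-a:=(-\xi,-\sigma)$. Let $h^r$ be the space of complex sequences with
\[
\|z\|_r^2:=\sum_a|a|^{2r}|z_a|^2<\infty\,,
\]
and set $\langle u,v\rangle:=\sum_au_a\overline{v_a}$. We call $z$ \emph{real} if
$z_{-a}=\overline{z_a}$. The projector on $\{|a|\le\tN\}$ is denoted by $\Pi_\tN$.

Let $\cI_n$ be the set of $\ba=(a_1,\dots,a_n)$, $a_j=(\xi_j,\sigma_j)$, with
$\xi_1+\dots+\xi_n=0$. We denote by $\mu_1\ge\dots\ge\mu_n$ the numbers $|a_j|$ in decreasing
order, so that $\mu_1\le(n-1)\mu_2$. All our multilinear estimates follow from the inequalities
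of Young and Cauchy--Schwarz,
\begin{equation}\label{young}
\sum_{\ba\in\cI_n}|u^1_{a_1}\cdots u^n_{a_n}|\le2\|u^1\|_0\|u^2\|_0\prod_{j\ge3}\|u^j\|_{\ell^1}\,,
\qquad \sum_a|a|^\nu|z_a|\lesssim\|z\|_r\quad\text{for }r>\nu+1\,.
\end{equation}
Homogeneous polynomials are written as $F(z)=\sum_{\ba\in\cI_n}F_\ba z_{a_1}\cdots z_{a_n}$.
The coefficients are symmetric, and are extended by zero outside $\cI_n$. The Poisson bracket is
\[
\{F,F'\}:=-\ii\sum_a\sigma_a\,\partial_{z_a}F\;\partial_{z_{-a}}F'\,.
\]
It is antisymmetric and satisfies the Jacobi identity. We use it only with all indices
restricted to $|a|\le\tN$, so the sums are finite. For a function $f$ on $[1,\infty)$ we set
\[
Q_f(z):=\frac12\sum_af(|a|)z_az_{-a}\,,\qquad f[\ba]:=\sum_{j=1}^n\sigma_jf(|a_j|)\,.
\]
Then
\begin{equation}\label{diag}
\{F,Q_f\}_\ba=-\ii f[\ba]\,F_\ba\,.
\end{equation}

\begin{definition}[Order of a polynomial]
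Let $n\in\{3,4,5\}$ and $m\ge0$. A homogeneous polynomial $F$ of degree $n$ belongs to $\cP_n^m$,
with exponent $\nu\ge0$, if $|F_\ba|\lesssim\mu_1^m\mu_3^\nu$.
\end{definition}

Every exponent in this paper is at most $400$, whatever the value of $s$. We fix
\[
s_0:=404\,,\qquad s\ge s_0\,,\qquad p:=\tfrac43s\,.
\]

\begin{lemma}[Brackets and tame bounds]\label{lem:poly}
\leavevmode
\begin{itemize}
\item[(i)] If $F\in\cP_n^m$ and $F'\in\cP_{n'}^{m'}$, with $n+n'\le7$, then
$\{F,F'\}\in\cP_{n+n'-2}^{m+m'}$, and the exponents add.
\item[(ii)] If $F\in\cP_n^{2s}$ with $\nu\le400$, then
$|F(z)|\lesssim\|z\|_{s_0}^{n-2}\|z\|_s^2$.
\item[(iii)] If $F\in\cP_n^{2s-3/2}$ with $\nu\le400$, then
\[
|\di F(z)[v]|\lesssim\|z\|_{s_0}^{n-3}\|z\|_s
\big(\|z\|_{s_0}\|v\|_{s-3/2}+\|z\|_s\|v\|_{s_0-3/2}\big)\,.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Before symmetrization, the coefficient of $\{F,F'\}$ at $(\ba,\bb)$ is
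$-\ii nn'\sum_c\sigma_cF_{\ba,c}F'_{\bb,-c}$. At most two indices $c$ contribute, and they satisfy
both $|c|\lesssim\max|a_j|$ and $|c|\lesssim\max|b_j|$. Hence $\mu_k(\ba,c)$ and $\mu_k(\bb,-c)$
are $\lesssim\mu_k(\ba,\bb)$ for $k=1,3$.

(ii) Order the indices so that $|a_j|=\mu_j$. Then $|F_\ba|\lesssim|a_1|^s|a_2|^s|a_3|^\nu$,
and \eqref{young} applies.

(iii) Order the indices in the same way. If $v$ carries the index $a_1$ or $a_2$, give that index
the power $s-3/2$ and the other one the power $s$. Otherwise argue as in (ii), using
$s_0-3/2>\nu+1$.
\end{proof}

\section{Background on the Water Waves Hamiltonian}\label{sec:background}

\subsection{Complex variables and Taylor coefficients}

Let
\[
\Lambda(r):=\sqrt{r+\kappa r^3}\,,\qquad m(r):=\Big(\frac r{1+\kappa r^2}\Big)^{1/4}\,,
\qquad \Omega=\Omega(\ba):=\Lambda[\ba]\,.
\]
For $r\ge1$ we have $1\le\Lambda(r)\sim r^{3/2}$, $\Lambda'(r)\sim r^{1/2}$ and
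$m(r)\sim r^{-1/4}$. Zakharov's complex variables are defined by
\begin{equation}\label{zvar}
(\eta,\psi)=\sum_az_a\mathbf e_a\,,\qquad
\mathbf e_{(\xi,\sigma)}:=\frac1{\sqrt2}\Big(m(|\xi|),\frac{-\ii\sigma}{m(|\xi|)}\Big)e^{\ii\xi\cdot x}\,,
\end{equation}
that is, $\sqrt2\,z_{(\xi,\sigma)}=m^{-1}\widehat\eta(\xi)+\ii\sigma m\widehat\psi(\xi)$.
Real pairs $(\eta,\psi)$ correspond to real sequences $z$, and
$\|z\|_r\sim\|(\eta,\psi)\|_{\cX^r}$. By the chain rule, \eqref{WW} becomes
\begin{equation}\label{eq:z}
\dot z=X(z):=-\ii\Sigma\nabla H(z)\,,\qquad (\nabla H)_a:=\partial_{z_{-a}}H\,,
\qquad\Sigma:=\operatorname{diag}(\sigma_a)\,.
\end{equation}
We also write $\Lambda$ for the matrix $\operatorname{diag}(\Lambda(|a|))$, and we set
$\lambda_a:=\sigma_a\Lambda(|a|)$.

\begin{proposition}[Taylor coefficients of the Hamiltonian]\label{prop:H}
For $\|z\|_3$ small one has $H=\sum_{n\ge2}H_n$, where $H_2=Q_\Lambda$ and $H_n$ is a homogeneous
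polynomial of degree $n$. Its coefficients satisfy $H_{-\ba}=\overline{H_\ba}$ and, for every
ordering of the indices,
\begin{equation}\label{Hn}
|H_\ba|\le C^n|a_1|^{3/4}|a_2|^{3/4}\prod_{j\ge3}|a_j|^{5/4}\,.
\end{equation}
For $n=3$ one also has
\begin{equation}\label{H3}
|H_\ba|\lesssim\mu_3^2\,\min\big\{\mu_1,\ \mu_1^{1/2}(1+|\Omega|)\big\}\,.
\end{equation}
In particular $H_3\in\cP_3^1$ and $H_4\in\cP_4^{3/2}$, with exponents $2$ and $3$.
\end{proposition}

\begin{proof}
Let $\cW$ be the Wiener algebra, with norm $\sum|\widehat f(\xi)|$. Let $\cW^1$ be the space of
functions of zero average with norm $\sum|\xi||\widehat f(\xi)|$. By Proposition~\ref{prop:DN}
and \eqref{gradK}, the functional $\cK$ and its gradient extend to bounded holomorphic maps on a
ball of $\cW^1\times\cW^1$ centered at $0$, the gradient taking values in $\cW\times\cW$.
Cauchy's estimates for the gradient give
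\[
\frac1{n!}\big|\di^n\cK(0)[\mathbf e_{a_1},\dots,\mathbf e_{a_n}]\big|
\le C^n\|\mathbf e_{a_1}\|_{L^\infty}\prod_{j\ge2}\|\mathbf e_{a_j}\|_{\cW^1}
\le C^n|a_1|^{1/4}\prod_{j\ge2}|a_j|^{5/4}\,.
\]
Exchanging $a_1$ with $a_2$ and taking the geometric mean of the two bounds, we get \eqref{Hn}
for $\cK$. The potential energy is a bounded holomorphic function of $\eta$ near $0\in\cW^1$, and
the first component of $\mathbf e_a$ has $\cW^1$ norm $\lesssim|a|^{3/4}$. Its coefficients are
therefore at most $C^n\prod_j|a_j|^{3/4}$, which completes the proof of \eqref{Hn}. Translation
invariance restricts the coefficients to $\cI_n$. The reality of $H$ gives
$H_{-\ba}=\overline{H_\ba}$, and $G(0)=|D|$ gives $H_2=Q_\Lambda$.

By \eqref{gradK}, $H_3=\frac12\int\eta\,(|\nabla\psi|^2-(|D|\psi)^2)\,\di x$. Order the indices so
that $|a_j|=\mu_j$, and put $m_j:=m(\mu_j)$ and $q_{jk}:=\xi_j\cdot\xi_k+\mu_j\mu_k$.
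Inserting \eqref{zvar}, we find
\[
H_\ba=\frac{\sigma_1\sigma_2\sigma_3}{12\sqrt2\,m_1m_2m_3}\;b\,,\qquad
b:=\sigma_1m_1^2q_{23}+\sigma_2m_2^2q_{13}+\sigma_3m_3^2q_{12}\,.
\]
The factor in front of $b$ is $O(\mu_1^{1/2}\mu_3^{1/4})$. Since $\xi_1+\xi_2+\xi_3=0$,
\[
0\le q_{13},q_{23}\le2\mu_1\mu_3\,,\qquad 0\le2q_{12}=\mu_3^2-(\mu_1-\mu_2)^2\,,\qquad
q_{23}-q_{13}=(\mu_1-\mu_2)(\mu_1+\mu_2-\mu_3)\,.
\]
Thus $|b|\lesssim\mu_1^{1/2}\mu_3$, and it remains to show that
$|b|\lesssim|\Omega|+\mu_3^{3/2}$. If $\sigma_1=\sigma_2$ this is clear, because
$|\Omega|\ge\Lambda(\mu_1)$. If $\sigma_1=-\sigma_2$, we use $m_3^2q_{12}\lesssim\mu_3^{3/2}$ and
$|m_1^2-m_2^2|\lesssim\mu_1^{-3/2}(\mu_1-\mu_2)$. The latter bound gives
\[
|m_1^2q_{23}-m_2^2q_{13}|\lesssim\mu_1^{1/2}(\mu_1-\mu_2)
\lesssim\Lambda(\mu_1)-\Lambda(\mu_2)\le|\Omega|+\Lambda(\mu_3)\,.\qedhere
\]
\end{proof}

Let $X_n:=-\ii\Sigma\nabla H_n$, and let $H_{\ge k}$ and $X_{\ge k}$ denote the sums over
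$n\ge k$. We have
\begin{equation}\label{gradHn}
(\nabla H_n)_a=n\sum_{b_2,\dots,b_n}H_{-a,b_2,\dots,b_n}\,z_{b_2}\cdots z_{b_n}\,.
\end{equation}
If $|b_2|$ is the largest of the $|b_j|$, then $|a|\le n|b_2|$. So \eqref{Hn} and \eqref{young}
give $\|X_n(z)\|_{r-3/2}\le C^nn^r\|z\|_3^{n-2}\|z\|_r$ for $r\ge3$. Hence, for $\|z\|_3$ small,
$X$ is continuous from $h^r$ to $h^{r-3/2}$, and
\begin{equation}\label{tameX}
\|X_{\ge k}(z)\|_{r-3/2}\lesssim\|z\|_3^{k-2}\|z\|_r\,,\qquad 2\le k\le5\,,\quad r\ge3\,.
\end{equation}

\subsection{Non-resonance conditions}

Any polynomial lower bound on the three-wave divisors is enough for us. A much sharper one is
proved in \cite[Section 2.1]{IP}.

\begin{lemma}[Three-wave divisors]\label{lem:div}
There is a null set $\mathscr N\subset(0,\infty)$ such that, if $\kappa\notin\mathscr N$, then
$|\Omega(\ba)|\gtrsim\mu_1^{-15}$ for all $\ba\in\cI_3$.
\end{lemma}

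\begin{proof}
With $\Lambda_j:=\Lambda(\mu_j)$, we have
\[
\prod_{\pm,\pm}(\Lambda_1\pm\Lambda_2\pm\Lambda_3)
=\sum_j\Lambda_j^4-2\sum_{j<k}\Lambda_j^2\Lambda_k^2=\kappa^2q_\ba(1/\kappa)\,.
\]
Here $q_\ba$ is a quadratic polynomial with leading coefficient
$\sum_j\mu_j^2-2\sum_{j<k}\mu_j\mu_k$. This is at most $-2\mu_2\mu_3\le-2$, because
$\mu_1^2$ and $\mu_2^2+\mu_3^2$ are both at most $\mu_1(\mu_2+\mu_3)$. So a real number $x$ with
$|q_\ba(x)|<\mu_1^{-10}$ lies within $\mu_1^{-5}$ of one of the two roots of $q_\ba$.
Since $\sum_{\cI_3}\mu_1^{-5}<\infty$, the Borel--Cantelli lemma shows that for almost every $x$
this happens for only finitely many $\ba$. We also discard the countably many roots of the
$q_\ba$. Then $|q_\ba(1/\kappa)|\gtrsim\mu_1^{-10}$ for almost every $\kappa$. One of the four
factors above is $\pm\Omega$, and the other three are $O(\mu_1^{3/2})$.
\end{proof}

From now on $\kappa\notin\mathscr N$. Until Section~\ref{sec:boot} we consider real solutions of
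the Galerkin system
\begin{equation}\label{galerkin}
\dot z=\Pi_\tN X(z)\,,\qquad z=\Pi_\tN z\,.
\end{equation}
This is the Hamiltonian system of $H$ restricted to the indices $|a|\le\tN$. We keep the names
$H$ and $X$ for the restricted objects. They satisfy \eqref{Hn}, \eqref{H3} and \eqref{tameX}
uniformly in $\tN$, and $\frac{\di}{\di t}F(z)=\{F,H\}(z)$ along solutions.

\section{The Quasilinear Energy}\label{sec:quasi}

This section provides an energy estimate with no loss of derivatives and with an explicit cubic
term.

\begin{proposition}[Quasilinear energy]\label{prop:E}
There are real numbers $\rho_\ba$, symmetric in $\ba\in\cI_3$, with
\begin{equation}\label{rho}
|\rho_\ba|\lesssim\mu_1^{2s-3/2}\,,\qquad
\big|\Lambda^p[\ba]-\rho_\ba\Omega\big|\lesssim\mu_1^{2s-3/2}\mu_3^{3/2}\,,
\end{equation}
and a real function $E$, defined for real $z$ with $\|z\|_{s_0}$ small (uniformly in $\tN$), such
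that along the solutions of \eqref{galerkin}
\[
|E-Q_{\Lambda^p}|\lesssim\|z\|_{s_0}\|z\|_s^2\,,\qquad
\Big|\frac{\di E}{\di t}-\cC\Big|\lesssim\|z\|_{s_0}^2\|z\|_s^2\,.
\]
Here $\cC$ is the cubic polynomial with coefficients
$\cC_\ba:=\ii\,(\Lambda^p[\ba]-\rho_\ba\Omega)H_\ba$.
\end{proposition}

The proof uses two lemmas. For a complex matrix $P$ indexed by $\{|a|\le\tN\}$, set
\[
\|P\|_*:=\sup_{|r|\le s+3}\|P\|_{h^r\to h^{r-3/2}}\,.
\]
The first lemma is Bony's paraproduct decomposition, with a sharp cut-off.

\begin{lemma}[Splitting of the gradient]\label{lem:split}
For $n\ge3$ one has $\nabla H_n(z)=P_n(z)z+R_n(z)$. The matrix $P_n(z)$ is a homogeneous
polynomial of degree $n-2$ in $z$, it is Hermitian for real $z$, and
\[
\|P_n(z)\|_*\le C^nn^s\|z\|_3^{n-2}\,,\quad
\|\di P_n(z)[v]\|_*\le C^nn^s\|z\|_3^{n-3}\|v\|_3\,,\quad
\|R_n(z)\|_s\le C^nn^s\|z\|_4^{n-2}\|z\|_s\,.
\]
\end{lemma}

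\begin{proof}
Define
\begin{equation}\label{Pn}
P_n(z)_{ab}:=n(n-1)\sum_{|c_3|,\dots,|c_n|<\min\{|a|,|b|\}}
H_{-a,b,c_3,\dots,c_n}\,z_{c_3}\cdots z_{c_n}\,.
\end{equation}
This matrix is Hermitian for real $z$, because $H_{-\ba}=\overline{H_\ba}$. In every nonzero term
we have $1/n\le|a|/|b|\le n$, so the bounds on $P_n$ and $\di P_n$ follow from \eqref{Hn} and
\eqref{young}.

Now take a monomial of \eqref{gradHn}, labelled so that $|b_2|\ge|b_3|\ge\cdots$. It is accounted
for by $P_n(z)z$ exactly when $|b_3|<\min\{|a|,|b_2|\}$. In the remaining monomials
$|a|\le n|b_3|\le n|b_2|$, so \eqref{Hn} gives
\[
|a|^s|H_{-a,b_2,\dots,b_n}|\le C^nn^s|b_2|^s\prod_{j\ge3}|b_j|^{11/4}\,.
\]
The bound on $R_n$ follows from \eqref{young}.
\end{proof}

Let $\phi(\zeta):=\zeta\,(\zeta^2)^{(p-1)/2}$, with the principal branch. This function is odd and
holomorphic off the imaginary axis, and $\phi(\lambda_a)=\sigma_a\Lambda(|a|)^p$.

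\begin{lemma}[Powers of the perturbed matrix]\label{lem:power}
There is $\delta_s>0$, independent of $\tN$, such that the map
\[
P\mapsto\cA(P):=\Sigma\,\phi(L)\,,\qquad L:=\Sigma(\Lambda+P)\,,
\]
is well defined and holomorphic for $\|P\|_*<2\delta_s$. If $\|P\|_*\le\delta_s$, then in the norm
of operators from $h^s$ to $h^{-s}$
\begin{equation}\label{cauchy}
\|\cA(P)-\Lambda^p\|\lesssim\|P\|_*\,,\quad \|\di\cA(P)[P']\|\lesssim\|P'\|_*\,,\quad
\|(\di\cA(P)-\di\cA(0))[P']\|\lesssim\|P\|_*\|P'\|_*\,.
\end{equation}
If $P$ is Hermitian, so are $\cA(P)$ and $\cA(P)L$. Finally,
\begin{equation}\label{DK}
(\di\cA(0)[P'])_{ab}=\frac{\phi(\lambda_a)-\phi(\lambda_b)}{\lambda_a-\lambda_b}\,P'_{ab}\,,
\end{equation}
where the quotient means $\phi'(\lambda_a)$ when $\lambda_a=\lambda_b$.
\end{lemma}

\begin{proof}
Write $p=2k+1-2\beta$ with $k\in\N$ and $0\le\beta<1$, and set $r:=s-\frac32+\frac32\beta$.
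We have $L^2=\Lambda^2+B$ with $\|B\|_{h^{r+3}\to h^r}\lesssim\|P\|_*$. The matrices
$J_y:=(\Lambda^2+y)^{-1}$, $y\ge0$, are uniformly bounded from $h^r$ to $h^{r+3}$. If $\delta_s$
is small, a Neumann series gives
\[
(L^2+y)^{-1}=J_y-J_yB_yJ_y\,,\qquad B_y:=B(1+J_yB)^{-1}\,,\qquad
\|B_y\|_{h^{r+3}\to h^r}\lesssim1\,.
\]
In particular $L$ has no eigenvalue on the imaginary axis. So $\phi(L)=L^{2k+1}(L^2)^{-\beta}$ is
defined by Cauchy's integral formula and is holomorphic in $P$.

For $\beta>0$ we use the identities
\[
(L^2)^{-\beta}=\frac{\sin\pi\beta}\pi\int_0^\infty(L^2+y)^{-1}\frac{\di y}{y^\beta}\,,\qquad
\int_0^\infty(\lambda^2+y)^{-2}\frac{\di y}{y^\beta}=c_\beta|\lambda|^{-2-2\beta}\,.
\]
Together with the Cauchy--Schwarz inequality in $y$, they give
\begin{align*}
\big|\big\langle\big((L^2)^{-\beta}-\Lambda^{-2\beta}\big)u,v\big\rangle\big|
&\lesssim\int_0^\infty\|J_yu\|_{r+3}\|J_yv\|_{-r}\frac{\di y}{y^\beta}\\
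&\lesssim\|\Lambda^{-1-\beta}u\|_{r+3}\|\Lambda^{-1-\beta}v\|_{-r}
\sim\|u\|_s\|v\|_{-s-3\beta}\,.
\end{align*}
Thus $(L^2)^{-\beta}$ is bounded from $h^s$ to $h^{s+3\beta}$, which is trivially true for
$\beta=0$ as well. Moreover $L^{2k+1}$ is bounded from $h^{s+3\beta}$ to $h^{-s}$. Hence
$\|\cA(P)\|\lesssim1$ for $\|P\|_*<2\delta_s$. Since $\cA(0)=\Lambda^p$, Cauchy's estimates yield
\eqref{cauchy}.

If $P$ is Hermitian, then $L^*=\Sigma L\Sigma$, so $\phi(L)^*=\phi(L^*)=\Sigma\phi(L)\Sigma$.
Therefore $\cA(P)$ is Hermitian. The same argument, with $\zeta\phi(\zeta)$ in place of
$\phi(\zeta)$, applies to $\cA(P)L$. Finally, differentiating Cauchy's formula gives
\[
(\di\cA(0)[P'])_{ab}=\frac{P'_{ab}}{2\pi\ii}\oint
\frac{\phi(\zeta)\,\di\zeta}{(\zeta-\lambda_a)(\zeta-\lambda_b)}\,,
\]
which is the Daleckii--Krein formula \eqref{DK}.
\end{proof}

\begin{proof}[{\bfseries Proof of Proposition \ref{prop:E}}]
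Let $P:=\sum_{n\ge3}P_n(z)$ and $R:=\sum_{n\ge3}R_n(z)$, so that $\dot z=-\ii Lz-\ii\Sigma R$.
Put $\delta:=\|z\|_{s_0}$. For $\delta$ small, Lemma~\ref{lem:split} and \eqref{tameX} give
\begin{equation}\label{PR}
\|P\|_*+\|\dot P\|_*\lesssim\delta\,,\quad \|\dot P-P_3(X_2(z))\|_*\lesssim\delta^2\,,\quad
\|R\|_s\lesssim\delta\|z\|_s\,,\quad\|R-R_3(z)\|_s\lesssim\delta^2\|z\|_s\,.
\end{equation}
We define
\[
E(z):=\tfrac12\langle\cA(P)z,z\rangle\,.
\]
The bound on $E-Q_{\Lambda^p}$ follows from \eqref{cauchy}. Since $\cA(P)L$ is Hermitian, the term
$-\ii Lz$ does not contribute to the derivative of $E$. Hence, by \eqref{cauchy} and \eqref{PR},
\begin{align*}
\frac{\di E}{\di t}&=\tfrac12\langle\di\cA(P)[\dot P]z,z\rangle-\Re\langle\ii\cA(P)\Sigma R,z\rangle\\
&=\tfrac12\langle\di\cA(0)[P_3(X_2(z))]z,z\rangle-\Re\langle\ii\Lambda^p\Sigma R_3(z),z\rangle
+O(\delta^2\|z\|_s^2)\,.
\end{align*}
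The two explicit terms are cubic, so their sum is the cubic Taylor polynomial of
$\di E(z)[X(z)]$ at $z=0$. It therefore equals $\{Q_{\Lambda^p},H_3\}+\{E_3,H_2\}$, where
$E_3:=\frac12\langle\di\cA(0)[P_3(z)]z,z\rangle$ is the cubic part of $E$.

By \eqref{Pn} and \eqref{DK}, the coefficients of $E_3$ are $\rho_\ba H_\ba$, where, ordering the
indices so that $|a_j|=\mu_j$,
\[
\rho_\ba:=\frac{\phi(\lambda_{a_1})-\phi(-\lambda_{a_2})}{\lambda_{a_1}+\lambda_{a_2}}
\quad\text{if }\mu_3<\mu_2\,,\qquad\rho_\ba:=0\quad\text{if }\mu_3=\mu_2\,.
\]
By \eqref{diag}, the cubic term of $\di E/\di t$ is thus $\cC$. The first bound in \eqref{rho} is
the mean value theorem. For $\mu_3<\mu_2$, the second follows from the identity
$\Lambda^p[\ba]-\rho_\ba\Omega=\phi(\lambda_{a_3})-\rho_\ba\lambda_{a_3}$. For $\mu_3=\mu_2$, it
follows from $\mu_1\le2\mu_3$.
\end{proof}

\section{A Weight Adapted to the Quasi-Resonances}\label{sec:weight}

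Let $\gamma\in(0,1)$ be a small constant, depending only on $\kappa$, to be fixed in
Lemma~\ref{lem:radii}.

\begin{definition}[Quasi-resonant triples]
We set
\[
\cZ:=\big\{\ba\in\cI_3:\ |\Omega|\le\gamma\mu_3^{-4}\,,\ \ \mu_3^6\le\gamma\mu_1^{1/2}\big\}\,.
\]
\end{definition}

Outside $\cZ$, either $|\Omega|>\gamma\mu_3^{-4}$, or $\mu_1<\gamma^{-2}\mu_3^{12}$ and we can
apply Lemma~\ref{lem:div}. In both cases
\begin{equation}\label{nonres}
1+|\Omega|\lesssim\mu_3^{180}|\Omega|\,,\qquad\ba\in\cI_3\setminus\cZ\,.
\end{equation}
Let now $\ba\in\cZ$, with $|a_j|=\mu_j$. Then $\sigma_2=\sigma_3=-\sigma_1$, since any other
choice of signs gives $|\Omega|\ge\Lambda(\mu_3)\ge1$. So, for every function $f$,
\begin{equation}\label{signs}
f[\ba]=\pm\big(f(\mu_1)-f(\mu_2)-f(\mu_3)\big)\,,\qquad\ba\in\cZ\,.
\end{equation}
The aim of this section is the following construction.

\begin{proposition}[Radial weight]\label{prop:w}
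For every $\vare\in(0,1)$ there is a real function $w=\Lambda^p+d$ on $[0,\infty)$ such that:
\begin{itemize}
\item[(i)] $w(r)\sim r^{2s}$ and $|d(r)|\lesssim\vare^{-1/2}r^{2s-3/2}$ for $r\ge1$;
\item[(ii)] $\vare^\theta|d[\ba]|\lesssim\mu_1^{2s-3/2-\theta}\mu_3^{3/2}(1+|\Omega|)$ for
$\ba\in\cI_3\cup\cI_4$ and $0\le\theta\le3/2$;
\item[(iii)] $|w[\ba]|\lesssim\mu_1^{2s-3/2}|\Omega|$ for $\ba\in\cZ$ with $\mu_1\le\vare^{-1}$.
\end{itemize}
\end{proposition}

It rests on a measure estimate for the set of radii crossed by quasi-resonant interactions,
\[
\cB:=\bigcup_{\ba\in\cZ}\,[\mu_2(\ba),\mu_1(\ba)]\,.
\]

\begin{lemma}[Quasi-resonant radii]\label{lem:radii}
If $\gamma$ is small enough, then $|\cB\cap[n,n+1]|\le\frac12$ for every integer $n\ge1$.
\end{lemma}

\begin{proof}
In this proof the implicit constants depend only on $\kappa$, and not on $\gamma$. Fix $n$ and
$k\in\Z^2\setminus\{0\}$, and put $\ell:=|k|$. Consider a triple $\ba\in\cZ$, with $|a_j|=\mu_j$,
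such that $\xi_3=k$ and $[\mu_2,\mu_1]$ meets $[n,n+1]$. Write $\xi:=\xi_2$, so that $\mu_2=|\xi|$
and $\mu_1=|\xi+k|$. By \eqref{signs},
\[
\Lambda(\mu_1)-\Lambda(\mu_2)=\Lambda(\ell)+O(\gamma\ell^{-4})\,,
\]
and therefore
\begin{equation}\label{short}
\mu_1-\mu_2\lesssim\mu_1^{-1/2}\ell^{3/2}\le\gamma\ell^{-9/2}\,.
\end{equation}
In particular $\mu_1,\mu_2=n+O(1)$ and $\ell^2\lesssim\gamma n^{1/2}\ell^{-4}$.

We first show that $n$ and $k$ almost determine $\xi\cdot k$. The function $f(r):=2r/\Lambda'(r)$
satisfies $f(r)\lesssim r^{1/2}$ and $|f'(r)|\lesssim r^{-1/2}$ for $r\ge1$. By Cauchy's mean
value theorem,
\[
2\,\xi\cdot k+\ell^2=\mu_1^2-\mu_2^2
=\big(f(n)+O(n^{-1/2})\big)\big(\Lambda(\ell)+O(\gamma\ell^{-4})\big)\,.
\]
Set $b:=\frac12f(n)\Lambda(\ell)=O(n^{1/2}\ell^{3/2})$, a number that depends only on $n$ and $k$.
We obtain
\begin{equation}\label{dot}
\xi\cdot k=b+O(\gamma n^{1/2}\ell^{-4})\,,\qquad(\xi\cdot k)^2=b^2+O(\gamma n\ell^{-5/2})\,.
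\end{equation}

Next we use that $j:=|\det(\xi,k)|$ is an integer, and that $\ell^2\mu_2^2=j^2+(\xi\cdot k)^2$.
This identity gives $0\le\ell\mu_2-j\le(\xi\cdot k)^2/(\ell\mu_2)\lesssim\ell^2$. Hence
$j=\ell n+O(\ell^2)$, and $j$ can take only $O(\ell^2)$ values. By the same identity,
\eqref{short} and \eqref{dot}, every $r\in[\mu_2,\mu_1]$ satisfies
\[
\ell^2r^2=j^2+b^2+O(\gamma n\ell^{-5/2})\,,\qquad\text{whence}\qquad
\big|r-\ell^{-1}\sqrt{j^2+b^2}\big|\lesssim\gamma\ell^{-9/2}\,.
\]
So the triples with $\xi_3=k$ cover a subset of $[n,n+1]$ of measure $O(\gamma|k|^{-5/2})$.
Summing over $k\in\Z^2\setminus\{0\}$, we get $|\cB\cap[n,n+1]|\lesssim\gamma$.
\end{proof}

\begin{proof}[{\bfseries Proof of Proposition \ref{prop:w}}]
Let $\tR:=\lceil\vare^{-1}\rceil$. We put $w:=\Lambda^p$ on $[0,1]\cup[\tR,\infty)$. For integers
$1\le n<\tR$ and $r\in[n,n+1]$, we put
\[
w(r):=\Lambda^p(n)+\big(\Lambda^p(n+1)-\Lambda^p(n)\big)
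\frac{|[n,r]\setminus\cB|}{|[n,n+1]\setminus\cB|}\,.
\]
The function $w$ is nondecreasing and agrees with $\Lambda^p$ at the integers. By
Lemma~\ref{lem:radii} the denominators are at least $\frac12$. So $d=w-\Lambda^p$ is Lipschitz and
supported in $[1,\tR]$, with $|d(r)|+|d'(r)|\lesssim r^{2s-1}$ almost everywhere. This proves (i).

Define an odd function $\tilde d$ on $\R$ by $\tilde d(\Lambda(r)):=d(r)$, so that
$d[\ba]=\sum_j\tilde d(\lambda_{a_j})$. On $[-\Lambda(\mu_1),\Lambda(\mu_1)]$ it is Lipschitz with
constant
\[
M\lesssim\min\{\mu_1,\tR\}^{2s-3/2}\lesssim\vare^{-\theta}\mu_1^{2s-3/2-\theta}\,.
\]
Ordering the indices so that $|a_j|=\mu_j$, we get
\[
|d[\ba]|\le M|\lambda_{a_1}+\lambda_{a_2}|+M\sum_{j\ge3}|\lambda_{a_j}|
\le M\big(|\Omega|+4\Lambda(\mu_3)\big)\,,
\]
which proves (ii).

Finally, let $\ba\in\cZ$ with $\mu_1\le\vare^{-1}$. Then $[\mu_2,\mu_1]\subset\cB\cap[1,\tR]$, so
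$w(\mu_1)=w(\mu_2)$. By \eqref{signs}, the bound $\mu_3\le\mu_1^{1/12}$ and Lemma~\ref{lem:div},
\[
|w[\ba]|=w(\mu_3)\lesssim\mu_1^{s/6}\lesssim\mu_1^{s/6+15}|\Omega|\le\mu_1^{2s-3/2}|\Omega|\,.
\qedhere
\]
\end{proof}

\section{Energy Estimates}\label{sec:energy}

We now combine the two constructions.

\begin{proposition}[Main energy estimate]\label{prop:main}
For every $s\ge s_0$ there are $\vare_s\in(0,1)$ and $A_s\ge1$, independent of $\tN$, with the
following property. If $0<\vare\le\vare_s$ and a real solution of \eqref{galerkin} satisfies
$\|z(t)\|_{s_0}\le\vare$ on $[0,T]$, then
\[
\|z(t)\|_s\le A_s\exp(A_s\vare^2t)\,\|z(0)\|_s\,,\qquad0\le t\le T\,.
\]
\end{proposition}

In the next two subsections $\vare$ is small, $z$ is real with $\|z\|_{s_0}\le\vare$, and
$w=\Lambda^p+d$ is the weight of Proposition~\ref{prop:w}. Lemma~\ref{lem:poly} and \eqref{tameX}
give two rules:
\begin{align}
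F\in\cP_n^{2s}\quad&\Longrightarrow\quad|F(z)|\lesssim\vare^{n-2}\|z\|_s^2\,,\label{rule1}\\
F\in\cP_n^{2s-3/2}\quad&\Longrightarrow\quad
|\{F,H_{\ge4}\}(z)|=|\di F(z)[X_{\ge4}(z)]|\lesssim\vare^n\|z\|_s^2\,.\label{rule2}
\end{align}
We split $H_3=\Hres+\Hnr$, where $\Hres$ collects the monomials with $\ba\in\cZ$.
By \eqref{H3}, $\Hres\in\cP_3^{1/2}$.

\subsection{The change of weight}

Adding $W_2:=Q_d$ to $E$ replaces the weight $\Lambda^p$ by $w$. After two corrections, this
affects only the quasi-resonant cubic terms of the energy identity.

\begin{lemma}[Corrections to the new weight]\label{lem:W}
There are $W_3\in\cP_3^{2s}$ and $W_4\in\cP_4^{2s}$ such that
\[
\{W_2+W_3+W_4,H\}=\{W_2,\Hres\}+O(\vare^2\|z\|_s^2)\,.
\]
\end{lemma}

\begin{proof}
Let $\chi$ be the cubic polynomial with $\chi_\ba:=\ii H_\ba/\Omega$ outside $\cZ$ and
$\chi_\ba:=0$ on $\cZ$. By \eqref{diag}, $\{\chi,H_2\}=\Hnr$. By \eqref{H3} and \eqref{nonres},
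$\chi\in\cP_3^{1/2}$ with exponent $182$. Hence
\[
K:=H_4+\tfrac12\{\Hnr,\chi\}\in\cP_4^{3/2}\,,
\]
with exponent $184$. Let $Y$ be the quartic polynomial with $Y_\ba:=d[\ba]K_\ba/\Omega$ if
$|\Omega|\ge1$, and $Y_\ba:=0$ otherwise. We define
\[
W_3:=\{\chi,W_2\}\,,\qquad W_4:=\tfrac12\{\chi,W_3\}+Y\,.
\]
The coefficients of $W_3$ are $d[\ba]H_\ba/\Omega$ outside $\cZ$, and they vanish on $\cZ$.
Proposition~\ref{prop:w}(ii), \eqref{nonres} and Lemma~\ref{lem:poly}(i) show that
\begin{equation}\label{Worders}
\vare^\theta W_3\in\cP_3^{2s-1/2-\theta}\,,\qquad\vare^\theta W_4\in\cP_4^{2s-\theta}\,,
\qquad0\le\theta\le\tfrac32\,,
\end{equation}
with exponents $184$ and $366$. We expand $\{W_2+W_3+W_4,H\}$ by degree. The quadratic term
$\{W_2,H_2\}$ is zero.

\smallskip\noindent{\bfseries Cubic terms.}
The Jacobi identity gives $\{W_3,H_2\}=\{\Hnr,W_2\}$. Hence
\[
\{W_2,H_3\}+\{W_3,H_2\}=\{W_2,\Hres\}\,.
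\]

\noindent{\bfseries Quartic terms.}
Two more applications of the Jacobi identity give
\[
\{\{\chi,W_3\},H_2\}=\{\Hnr,W_3\}+\{\chi,\{\Hnr,W_2\}\}=2\{\Hnr,W_3\}+\{W_2,\{\Hnr,\chi\}\}\,.
\]
Therefore
\[
\{W_2,H_4\}+\{W_3,H_3\}+\{W_4,H_2\}=\{W_3,\Hres\}+\big(\{W_2,K\}+\{Y,H_2\}\big)\,.
\]
The first term on the right is in $\cP_4^{2s}$, by \eqref{Worders} with $\theta=0$. The
coefficients of the second are $\ii\,d[\ba]K_\ba$ if $|\Omega|<1$, and zero otherwise. So it is
also in $\cP_4^{2s}$, by Proposition~\ref{prop:w}(ii) with $\theta=0$. By \eqref{rule1}, both terms
are $O(\vare^2\|z\|_s^2)$.

\smallskip\noindent{\bfseries Higher terms.}
Four terms remain, and each is $O(\vare^2\|z\|_s^2)$:
\begin{align*}
|\{W_2,H_{\ge5}\}|&\lesssim\vare^{-1/2}\vare^3\|z\|_s^2
&&\text{by Proposition~\ref{prop:w}(i) and \eqref{tameX}},\\
|\{W_3,H_{\ge4}\}|&\lesssim\vare^{-1}\vare^3\|z\|_s^2
&&\text{by \eqref{rule2}, since }\vare W_3\in\cP_3^{2s-3/2},\\
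|\{W_4,H_3\}|&\lesssim\vare^{-1}\vare^3\|z\|_s^2
&&\text{by \eqref{rule1}, since }\vare\{W_4,H_3\}\in\cP_5^{2s},\\
|\{W_4,H_{\ge4}\}|&\lesssim\vare^{-3/2}\vare^4\|z\|_s^2
&&\text{by \eqref{rule2}, since }\vare^{3/2}W_4\in\cP_4^{2s-3/2}.
\end{align*}
The largest exponent used is that of $\{W_4,H_3\}$, namely $368$.
\end{proof}

\subsection{Removal of the cubic terms}

The cubic part of the time derivative of $E+W_2+W_3+W_4$ is $\cT:=\cC+\{W_2,\Hres\}$.

\begin{lemma}[Cubic correction]\label{lem:S}
There is $S\in\cP_3^{2s-1}$ such that $\cT+\{S,H\}=O(\vare^2\|z\|_s^2)$.
\end{lemma}

\begin{proof}
By \eqref{diag}, $\cT_\ba=\ii\,\tau_\ba H_\ba$, where
\[
\tau_\ba:=\Lambda^p[\ba]-\rho_\ba\Omega\quad\text{outside }\cZ\,,\qquad
\tau_\ba:=w[\ba]-\rho_\ba\Omega\quad\text{on }\cZ\,.
\]
In both cases $|\tau_\ba|\lesssim\mu_1^{2s-3/2}\mu_3^{3/2}$, by \eqref{rho} and
Proposition~\ref{prop:w}(ii). Thus \eqref{H3} gives
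\begin{equation}\label{T1}
|\cT_\ba|\lesssim\mu_1^{2s-1}\mu_3^4\,\min\{\mu_1^{1/2},\,1+|\Omega|\}\,.
\end{equation}
We claim that, in addition,
\begin{equation}\label{T2}
|\cT_\ba|\lesssim\mu_1^{2s-1}\mu_3^{184}\,(|\Omega|+\vare\mu_1)\,.
\end{equation}
If $\mu_1\ge\vare^{-1}$, this follows from \eqref{T1}. If $\ba\notin\cZ$, it follows from
\eqref{T1} and \eqref{nonres}. In the remaining case, Proposition~\ref{prop:w}(iii) and
\eqref{rho} give $|\tau_\ba|\lesssim\mu_1^{2s-3/2}|\Omega|$, while
$|H_\ba|\lesssim\mu_1^{1/2}\mu_3^2$ by \eqref{H3}. This proves the claim.

Set $S_\ba:=\cT_\ba/(\ii\Omega)$ if $|\Omega|\ge\vare\mu_1$, and $S_\ba:=0$ otherwise. Then
$\cT+\{S,H_2\}$ is the part of $\cT$ on which $|\Omega|<\vare\mu_1$. We obtain, with exponent
$184$,
\[
\vare^{-1}\big(\cT+\{S,H_2\}\big)\in\cP_3^{2s}\,,\qquad S\in\cP_3^{2s-1}\,,\qquad
\vare S\in\cP_3^{2s-3/2}\,.
\]
The first two statements follow from \eqref{T2}, and the third from \eqref{T1}. The second
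implies $\{S,H_3\}\in\cP_4^{2s}$. We conclude by applying \eqref{rule1} to $\cT+\{S,H_2\}$ and to
$\{S,H_3\}$, and \eqref{rule2} to $\{S,H_{\ge4}\}$.
\end{proof}

\begin{proof}[{\bfseries Proof of Proposition \ref{prop:main}}]
Define the modified energy
\[
\mathcal E:=E+W_2+\Re(W_3+W_4+S)\,.
\]
By Proposition~\ref{prop:E} and \eqref{rule1}, $\mathcal E=Q_w+O(\vare\|z\|_s^2)$. So
$\mathcal E\sim\|z\|_s^2$ for small $\vare$, by Proposition~\ref{prop:w}(i).
Proposition~\ref{prop:E} and Lemmas~\ref{lem:W} and~\ref{lem:S} give
$|\di\mathcal E/\di t|\lesssim\vare^2\|z\|_s^2\lesssim\vare^2\mathcal E$. Gr\"onwall's lemma
completes the proof.
\end{proof}

\subsection{Bootstrap and proof of Theorem \ref{thm:main}}\label{sec:boot}

Here $H$ and $X$ denote the untruncated objects again. Let $z_0\in h^s$ correspond to
$(\eta_0,\psi_0)$ through \eqref{zvar}. Then $\|z_0\|_{s_0}\le C_0\vare$, with $C_0$ depending only
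on $\kappa$. Set
\[
\bar\vare:=4A_{s_0}C_0\,\vare\,,\qquad T_\vare:=(A_{s_0}\bar\vare^{\,2})^{-1}\,.
\]
We take $\epsilon_0$ small, and in particular such that
$\bar\vare\le\min\{\vare_{s_0},\vare_s,\vare_{s+1}\}$.

\smallskip\noindent{\bfseries Existence and bounds.}
Let $z^\tN$ solve the ordinary differential equation \eqref{galerkin} with datum $\Pi_\tN z_0$.
As long as $\|z^\tN\|_{s_0}\le\bar\vare$ and $t\le T_\vare$, Proposition~\ref{prop:main} with index
$s_0$ improves this bound to $\frac e4\bar\vare<\bar\vare$. So $z^\tN$ exists on $[0,T_\vare]$.
A second application of the proposition shows that, on this interval,
\begin{equation}\label{bounds}
\|z^\tN(t)\|_{s_0}\le\bar\vare\,,\qquad\|z^\tN(t)\|_r\lesssim\|\Pi_\tN z_0\|_r
\quad\text{for }r\in\{s,s+1\}\,.
\end{equation}
By \eqref{tameX}, $\dot z^\tN$ is bounded in $h^{s-3/2}$. By the Arzel\`a--Ascoli theorem and
interpolation, a subsequence converges in $C^0([0,T_\vare];h^{s-1})$. Since $X$ is continuous from
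$h^{s-1}$ to $h^{s-5/2}$, the limit $z$ solves \eqref{eq:z}, and so gives a classical solution of
\eqref{WW}. By Fatou's lemma it inherits the bounds \eqref{bounds}, with $\|z_0\|_r$ on the
right-hand side. These include the two estimates of the theorem.

\smallskip\noindent{\bfseries Uniqueness.}
Let $z,z'$ be real solutions of \eqref{eq:z} that are continuous and small in $h^5$. Their
difference $u:=z-z'$ solves
\[
\dot u=-\ii\Sigma B(t)u\,,\qquad B(t):=\int_0^1\di\nabla H(z'+\theta u)\,\di\theta\,,
\]
and $B(t)$ is Hermitian. By \eqref{Hn}, \eqref{young} and \eqref{tameX}, $B-\Lambda$ and $\dot B$
are small as operators from $h^{3/4}$ to $h^{-3/4}$. Hence $\langle Bu,u\rangle\sim\|u\|_{3/4}^2$.
Since $\Re\langle Bu,\dot u\rangle=\Re\langle\ii\Sigma\dot u,\dot u\rangle=0$, we have
$\frac{\di}{\di t}\langle Bu,u\rangle=\langle\dot Bu,u\rangle$. Therefore
\begin{equation}\label{lip}
\|z(t)-z'(t)\|_{3/4}\le Ce^{Ct}\|z(0)-z'(0)\|_{3/4}\,.
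\end{equation}
Any solution in $C^0([0,T_\vare];\cX^s)$ is small in $h^5$ near each time at which it agrees with
the one constructed above. So \eqref{lip} and a connectedness argument give uniqueness.

\smallskip\noindent{\bfseries Continuity in $h^s$.}
We use the argument of Bona and Smith \cite{BS}. Let $z^{(j)}$ be the solution of \eqref{eq:z} on
$[0,T_\vare]$ with datum $\Pi_{2^j}z_0$, and let $\Delta_j:=\Pi_{2^{j+1}}-\Pi_{2^j}$. We apply the
$h^{s+1}$ bound to $z^{(j)}$, and \eqref{lip} to $z-z^{(j)}$. This gives
\[
\sup_{0\le t\le T_\vare}\|\Delta_jz(t)\|_s\lesssim
2^{-j}\|\Pi_{2^j}z_0\|_{s+1}+e^{CT_\vare}\,2^{j(s-3/4)}\|z_0-\Pi_{2^j}z_0\|_{3/4}\,.
\]
The right-hand side is square summable over $j\ge0$, because $z_0\in h^s$. Hence the continuous
functions $\Pi_{2^j}z$ converge to $z$ in $h^s$, uniformly on $[0,T_\vare]$. Thus
$z\in C^0([0,T_\vare];h^s)$, and Theorem~\ref{thm:main} is proved.\qed

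\appendix

\section{The Dirichlet--Neumann Operator}

The analytic dependence of $G(\eta)$ on $\eta$ is classical, and so is its proof by flattening the
domain and summing a Neumann series; see \cite{La,BMV} and the references there. We include the
short proof of the version used in Proposition~\ref{prop:H}, where the spaces $\cW$ and $\cW^1$
are defined.

\begin{proposition}\label{prop:DN}
The map $\eta\mapsto G(\eta)$ extends to a bounded holomorphic map from a ball of $\cW^1$
centered at $0$ into $\mathcal L(\cW^1;\cW)$.
\end{proposition}

\begin{proof}
Put $\varphi(x,y):=\Phi(x,y+\eta(x))$ and $U:=\nabla_{x,y}\varphi$, for $y\le0$. In these
variables the Laplace equation and the definition of $G(\eta)$ read
\begin{equation}\label{flat}
\div_{x,y}(U+M_\eta U)=0\,,\quad G(\eta)\psi=(U+M_\eta U)_3\big|_{y=0}\,,\quad
M_\eta:=\begin{pmatrix}0&-\nabla\eta\\-\nabla\eta^{\top}&\nabla\eta\cdot\nabla\eta\end{pmatrix}.
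\end{equation}
Let $\mathcal Y$ be the Banach space of vector fields $f=(f',f_3)$ whose Fourier coefficients in
$x$ are continuous on $(-\infty,0]$ and vanish at $-\infty$, with norm
$\sum_\xi\sup_y|\widehat f(\xi,y)|$. Multiplication by $M_\eta$ has norm $O(\|\eta\|_{\cW^1})$ on
$\mathcal Y$ for small $\eta$. Also $\|\nabla_{x,y}e^{y|D|}\psi\|_{\mathcal Y}\lesssim\|\psi\|_{\cW^1}$.

For $f\in\mathcal Y$, we solve $-\Delta_{x,y}u=\div_{x,y}f$, $u|_{y=0}=0$, mode by mode. For
$\xi=0$ we take $\partial_y\widehat u=-\widehat f_3$. For $\xi\ne0$ we take
\[
\widehat u(\xi,y)=\int_{-\infty}^0\Big(\Gamma\,\ii\xi\cdot\widehat{f'}(\xi,y')
-\partial_{y'}\Gamma\,\widehat f_3(\xi,y')\Big)\di y'\,,\qquad
\Gamma:=\frac{e^{-|\xi||y-y'|}-e^{|\xi|(y+y')}}{2|\xi|}\,.
\]
Then $(\ii\xi\widehat u,\partial_y\widehat u)$ is the sum of $(0,-\widehat f_3)$ and of an integral
of $\widehat f$ against a kernel of size $O(|\xi|e^{-|\xi||y-y'|})$. This kernel is integrable in
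$y'$, uniformly in $\xi$ and $y$. Hence $\mathcal Sf:=\nabla_{x,y}u$ defines a bounded operator on
$\mathcal Y$. For $\eta$ small in $\cW^1$, the field
\[
U:=(1-\mathcal SM_\eta)^{-1}\nabla_{x,y}e^{y|D|}\psi\in\mathcal Y
\]
is therefore holomorphic in $\eta$ and linear in $\psi$, with
$\|U\|_{\mathcal Y}\lesssim\|\psi\|_{\cW^1}$.

By construction $U=\nabla_{x,y}\varphi$ for a function $\varphi$ of class $C^1$ up to the boundary.
It satisfies $\varphi|_{y=0}=\psi$ and, in the weak sense, the equation in \eqref{flat}. For real
$\eta$ and $\psi$, the function $\varphi(x,y-\eta(x))$ is thus harmonic, equals $\psi$ on the free
surface, and has a gradient tending to zero as $y\to-\infty$. By the maximum principle it is the
velocity potential. Since the trace at $y=0$ is bounded from $\mathcal Y$ to $\cW\times\cW\times\cW$,
the formula for $G(\eta)\psi$ in \eqref{flat} gives the result.
\end{proof}

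\end{document}
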